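\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{{\restriction}}

\title{Pure states and diffuse masas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadison and Singer asked whether every pure state on $\mathcal B(\ell_2)$ is multiplicative on some maximal abelian subalgebra (masa). Koszmider found pure states that are multiplicative on no atomic masa, and asked whether they can be multiplicative on a non-atomic one. We prove in ZFC that they can. We also construct pure states that are multiplicative on no masa at all, from $\mathfrak d=\mathfrak c$, and from a P-point together with $\nonN=\aleph_1$. So the question of Kadison and Singer has a negative answer in the Cohen, random, Sacks, Hechler, Laver, Mathias and Miller models.
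\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restrictions of pure states to diffuse masas. We give one method for finding a diffuse masa on which a state is multiplicative, and two methods for building pure states that admit no such masa.

Throughout, $H$ is a separable infinite dimensional complex Hilbert space. For operator algebras we refer to~\cite{Farah}. For P-points, the cardinals $\mathfrak d$, $\covM$ and $\nonN$, and the standard forcing models, see~\cite{Blass}. Here is the rest of our terminology.

\begin{definition}
\begin{enumerate}[(1)]
\item A \emph{masa} is a maximal abelian self-adjoint subalgebra of $\BH$. It is \emph{atomic} if it consists of the operators diagonal in some orthonormal basis, and \emph{diffuse} if it has no minimal projections.
\item A \emph{partition} is a countable family $\la e_i:i\in I\ra$ of pairwise orthogonal projections (possibly zero) with strong sum $1$. For $A\subseteq I$ put $e_A:=\sum_{i\in A}e_i$.
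\item For a set $\mathcal C$ of positive operators, $Z(\mathcal C)$ is the set of states on $\BH$ that vanish on $\mathcal C$.
\item A set $\mathcal P$ of projections is \emph{blockwise centered} if there is a partition $\la q_m:m<\omega\ra$ with the following property. For each finite $F\subseteq\mathcal P$ and all but finitely many $m$, some unit vector of $q_mH$ is fixed by all members of $F$.
\end{enumerate}
\end{definition}

We use the following facts. The first four are standard.

\begin{fact}\label{facts}
Let $\varphi$ be a state on $\BH$.
\begin{enumerate}[(1)]
\item If $p$ is a projection and $\varphi(p)=1$, then $\varphi(b)=\varphi(pbp)$ for all $b$.
\item $\varphi$ is multiplicative on a masa iff it takes only the values $0$ and $1$ on the projections of this masa.
\item The minimal projections of a masa $\mathcal A$ have rank one. If their sum $z$ is not $1$, then $\mathcal A(1-z)$, acting on $(1-z)H$, is unitarily equivalent to $L^\infty(2^\omega)$ acting on $L^2(2^\omega)$.
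\item $Z(\mathcal C)$ is a weak$^*$ compact face of the state space, so it is empty or contains a pure state. It is non-empty iff $\inf_{\|\xi\|=1}\la c\xi,\xi\ra=0$ for every finite sum $c$ of members of $\mathcal C$.
\item \textup{(Marcus, Spielman and Srivastava~\cite{MSS})} If $\varphi$ is multiplicative on the atomic masa of a basis $\la\xi_k:k<\omega\ra$, then there is an ultrafilter $U$ on $\omega$ with $\varphi(b)=\lim_{k\to U}\la b\xi_k,\xi_k\ra$ for all $b$.
\end{enumerate}
\end{fact}

Item (5) solves one problem of Kadison and Singer~\cite{KS}. Another problem from the same paper asks whether the following holds:
\begin{equation}\tag{$*$}\label{KS}
\text{Every pure state on $\BH$ is multiplicative on some masa.}
\end{equation}
Akemann and Weaver~\cite{AW} refuted~\eqref{KS} under CH. Farah and Weaver later obtained constructions of this kind from weaker hypotheses, see~\cite[\S12.5]{Farah}. To our knowledge, the constructions that deal with all masas have needed at least $\covM=\mathfrak c$. For atomic masas alone, Koszmider removed all additional hypotheses, and thereby refuted a conjecture of Anderson.

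\begin{theorem}[\cite{Kos}]\label{kosz}
There is a blockwise centered set $\mathcal P$ of projections such that no pure state equal to $1$ on $\mathcal P$ is multiplicative on an atomic masa.
\end{theorem}

His non-diagonalizable state is an arbitrary pure state equal to $1$ on $\mathcal P$. He left open whether such a state can have a multiplicative restriction to a non-atomic masa. A negative answer would have refuted~\eqref{KS} in ZFC. We show that the answer is positive, and we refute~\eqref{KS} under hypotheses that allow $\covM<\mathfrak c$.

\begin{mainthm}
\begin{enumerate}[(a)]
\item For every blockwise centered set $\mathcal P$, in particular for Koszmider's, some pure state equal to $1$ on $\mathcal P$ is multiplicative on a diffuse masa. So there is a pure state that is multiplicative on some masa but on no atomic masa.
\item There is a pure state that is multiplicative on no masa in each of the following cases.
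\begin{enumerate}[(i)]
\item $\mathfrak d=\mathfrak c$.
\item The universe is an extension by a finite support iteration of atomless ccc posets whose length has uncountable cofinality.
\item $\nonN=\aleph_1$ and there is a P-point.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Part (b) covers the random, Sacks, Laver, Mathias and Miller models, in all of which $\covM<\mathfrak c$ (Corollary~\ref{models}). We do not decide whether ZFC alone refutes~\eqref{KS}.

Several ingredients have older sources. The inequality behind (a) is a weighted square function estimate of the type studied by Chang, Wilson and Wolff~\cite{CWW}. For (b)(i) and (ii) we use Koszmider's idea of attaching a tensor factor to each node of a tree. We change his construction so that the projections depend continuously on a point of a compact space. Compactness allows us to adapt Ketonen's construction of P-points~\cite{Ket}, in the form given by the pathways of P.~E.~Cohen~\cite{Cohen}. For (b)(iii) we build a tower of projections from random subspaces, using concentration of measure as in Milman's proof of Dvoretzky's theorem~\cite{MS}.

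\subsection*{Annotated contents.}\ \smallskip

\noindent\textbf{\S\ref{sec:diffuse}} We show that a state is multiplicative on a diffuse masa whenever it induces a \emph{Lebesgue ultrafilter} on some partition. This gives (a).\smallskip

\noindent\textbf{\S\ref{sec:compact}} We construct a compact family of projections that excludes all atomic masas.\smallskip

\noindent\textbf{\S\ref{sec:P}} We define \emph{P-states}, show that they exclude the remaining masas, and construct them from a pathway. This gives (b)(i) and (ii).\smallskip

\noindent\textbf{\S\ref{sec:tower}} From $\nonN=\aleph_1$ we attach a pure state to every free ultrafilter, so that P-points yield P-states. This gives (b)(iii).\smallskip

\noindent\textbf{\S\ref{sec:disc}} We list what remains open.

\section{Diffuse masas from ultrafilters}\label{sec:diffuse}

Let $\mu$ be the usual product measure on $2^\omega$, and let $r_n(y):=(-1)^{y(n)}$. For a Borel set $B$ and $s\in2^{<\omega}$ put
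\[d(B,s):=\mu(B\cap[s])/\mu([s]).\]
We identify bounded functions on $2^\omega$ with multiplication operators on $L^2(2^\omega)$.

\begin{lemma}\label{weighted}
Let $B$ be Borel and $w_n(y):=d(B,y\rs n)$. Assume $f=\sum_{n<N}c_nr_n$, where $c_n$ is a complex function depending only on $y\rs n$. Then
\[\int_B|f|^2\,d\mu\leq3\sum_{n<N}\int|c_n|^2\sqrt{w_n}\,d\mu.\]
\end{lemma}

\begin{proof}
Put $f_n:=\sum_{i<n}c_ir_i$, and fix $s\in2^n$ with $n<N$. On $[s]$ the functions $f_n$, $c_n$ and $\sqrt{w_n}$ have constant values $z$, $c$ and $\gamma$. On the two halves of $[s]$, the function $f_{n+1}$ has the values $z\pm c$. Write the corresponding values of $\sqrt{w_{n+1}}$ as $t\pm\delta$. Since $w_n$ is the average of $w_{n+1}$ on $[s]$, we have $\gamma^2=t^2+\delta^2$, and $0\leq t\leq\gamma$.

The average of $|f_{n+1}|^2\sqrt{w_{n+1}}$ on $[s]$ equals
\[(|z|^2+|c|^2)t+2\delta\operatorname{Re}(z\bar c).\]
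From $\delta^2=(\gamma-t)(\gamma+t)$ we get $2|\delta zc|\leq(\gamma-t)|z|^2+(\gamma+t)|c|^2$. So the average is at most $\gamma|z|^2+3\gamma|c|^2$. Summing over $s$,
\[\int|f_{n+1}|^2\sqrt{w_{n+1}}\,d\mu\leq\int|f_n|^2\sqrt{w_n}\,d\mu+3\int|c_n|^2\sqrt{w_n}\,d\mu.\]
Now sum over $n<N$, and use $\int_B|f|^2\,d\mu=\int|f|^2w_N\,d\mu\leq\int|f|^2\sqrt{w_N}\,d\mu$.
\end{proof}

In the next lemma there is no restriction on the ranks of the projections.

\begin{lemma}\label{isometry}
For every partition $\la e_s:s\in2^{<\omega}\ra$ there is an isometry $W\colon H\to L^2(2^\omega)$ such that, for all Borel $B$,
\[W^*1_BW\leq3\sum_s\sqrt{d(B,s)}\,e_s.\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\la\xi_k:k<\omega\ra$ of $H$ and nodes $s_k$ with $\xi_k\in e_{s_k}H$. Choose $n_0<n_1<\cdots$ with $n_k\geq|s_k|$, and set
\[W\xi_k:=2^{|s_k|/2}1_{[s_k]}r_{n_k}.\]
These functions are orthonormal, so $W$ is an isometry. For a finite sum $\xi=\sum_kz_k\xi_k$, Lemma~\ref{weighted} and Jensen's inequality give
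\[\int_B|W\xi|^2\,d\mu\leq3\sum_k|z_k|^2\,2^{|s_k|}\int_{[s_k]}\sqrt{w_{n_k}}\,d\mu\leq3\sum_k|z_k|^2\sqrt{d(B,s_k)}.\]
Such sums are dense in $H$.
\end{proof}

\begin{definition}
An ultrafilter $U$ on $2^{<\omega}$ is a \emph{Lebesgue ultrafilter} if $\lim_{s\to U}d(B,s)\in\{0,1\}$ for every Borel $B$. Let $\mathcal Z$ be the ideal of all $A\subseteq2^{<\omega}$ with $|A\cap2^n|/2^n\to0$.
\end{definition}

A Lebesgue ultrafilter is free, since $d([s^\frown0],s)=1/2$. By Lebesgue's density theorem, $\{s:\varepsilon<d(B,s)<1-\varepsilon\}\in\mathcal Z$ for all $B$ and $\varepsilon>0$. Hence
\begin{equation}\label{Leb}
\text{every ultrafilter disjoint from $\mathcal Z$ is a Lebesgue ultrafilter.}
\end{equation}
In particular, Lebesgue ultrafilters exist.

\begin{theorem}\label{diffuse}
Let $\varphi$ be a state, $\la e_s:s\in2^{<\omega}\ra$ a partition and $U$ a Lebesgue ultrafilter. If $\varphi(e_A)=1$ for all $A\in U$, then $\varphi$ is multiplicative on a diffuse masa.
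\end{theorem}

\begin{proof}
Take $W$ from Lemma~\ref{isometry}. For bounded scalars $t_s$ we have $\varphi(\sum_st_se_s)=\lim_{s\to U}t_s$. So $\varphi(W^*1_BW)=0$ whenever $\lim_{s\to U}d(B,s)=0$. For every Borel set this applies to the set or to its complement. Therefore $\varphi(W^*1_BW)\in\{0,1\}$ for all $B$.

It remains to replace $W$ by a unitary. The set $\{s:e_s\neq0\}$ belongs to $U$, so it is infinite. Split it into two infinite sets, and let $A$ be the one in $U$. Then $1-e_A$ has infinite rank. The orthogonal complement of $We_AH$ contains $W(1-e_A)H$, so it is infinite dimensional as well. Hence there is a unitary $\widetilde W\colon H\to L^2(2^\omega)$ with $\widetilde We_A=We_A$. By Fact~\ref{facts}(1),
\[\varphi(\widetilde W^*1_B\widetilde W)=\varphi(e_AW^*1_BWe_A)=\varphi(W^*1_BW)\in\{0,1\}.\]
So $\varphi$ is multiplicative on the diffuse masa $\widetilde W^*L^\infty(2^\omega)\widetilde W$.
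\end{proof}

\begin{proof}[Proof of the Main Theorem (a)]
Let $\la q_m:m<\omega\ra$ witness that $\mathcal P$ is blockwise centered. Split $\omega$ into infinite sets $I_s$ ($s\in2^{<\omega}$), and put $e_s:=q_{I_s}$. Fix a Lebesgue ultrafilter $U$, and let
\[\mathcal C:=\{1-p:p\in\mathcal P\}\cup\{1-e_A:A\in U\}.\]
Given a finite $F\subseteq\mathcal P$ and finitely many sets in $U$, pick $s$ in all these sets and a large $m\in I_s$. A unit vector of $q_mH$ fixed by $F$ is annihilated by all the corresponding members of $\mathcal C$. By Fact~\ref{facts}(4), $Z(\mathcal C)$ contains a pure state, and Theorem~\ref{diffuse} applies to it. The last assertion of (a) follows from Theorem~\ref{kosz}, or from Lemma~\ref{atomic} below.
\end{proof}

Theorem~\ref{diffuse} also restricts the possible counterexamples to~\eqref{KS}.

\begin{corollary}\label{necessary}
Assume that the state $\varphi$ is multiplicative on no diffuse masa, $\la e_n:n<\omega\ra$ is a partition, and $U:=\{A\subseteq\omega:\varphi(e_A)=1\}$ is an ultrafilter. Then $U$ is a $\mathcal Z$-ultrafilter in the sense of~\cite{Baum}: for every $f\colon\omega\to2^{<\omega}$ there is an $A\in U$ with $f[A]\in\mathcal Z$.
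\end{corollary}

\begin{proof}
Otherwise, for some $f$ the image of $U$ under $f$ is disjoint from $\mathcal Z$. Apply~\eqref{Leb} and Theorem~\ref{diffuse} to the partition $\la e_{f^{-1}\{s\}}:s\in2^{<\omega}\ra$.
\end{proof}

\section{A compact family of projections}\label{sec:compact}

We now give our version of the construction in~\cite{Kos}. There, each branch of a tree is assigned a sequence of vectors chosen against one orthonormal basis. Here the branch is itself the sequence of vectors.

By recursion on $m$ we define an integer $d_m$ and a finite set $V_m$ of unit vectors in $\mathbb C^{d_m}$. Write $T_m:=\prod_{i<m}V_i$. We require
\begin{equation}\label{Vm}
|V_m|>2^{m+4}d_m^{|T_m|}\quad\text{and}\quad|\la v,w\ra|\leq\tfrac14\ \text{ for distinct }v,w\in V_m.
\end{equation}
To see that this is possible, pick $N:=2^{m+4}d^{|T_m|}+1$ vectors independently and uniformly from $\{\pm d^{-1/2}\}^d$. By Hoeffding's inequality, the probability that some pair violates the second requirement is at most $N^2e^{-d/32}$. This is less than $1$ for large $d$. We take the first solution in a fixed search in which $d$ is a square. Then all coordinates are rational and the construction is computable.

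\begin{definition}
Let $H_m:=\bigotimes_{t\in T_m}\mathbb C^{d_m}$. In this section and the next we identify $H$ with $\bigoplus_mH_m$. Let $q_m$ be the projection onto $H_m$, and $H_{<k}:=\bigoplus_{m<k}H_m$.

Let $X$ be the compact space $\prod_mV_m$. For $x\in X$, let $p_{x,m}$ be the projection on $H_m$ that acts as the projection onto $\mathbb Cx(m)$ on the factor $x\rs m$, and as the identity on the other factors. Put $p_x:=\bigoplus_mp_{x,m}$.
\end{definition}

Note that
\begin{equation}\label{local}
\text{the restriction of $p_x$ to $H_{<k}$ depends only on $x\rs k$.}
\end{equation}

\begin{lemma}\label{atomic}
\begin{enumerate}[(a)]
\item $\{p_x:x\in X\}$ is blockwise centered.
\item For every orthonormal basis $\la\xi_k:k<\omega\ra$ there is an $x\in X$ with $\la p_x\xi_k,\xi_k\ra\leq3/4$ for all $k$.
\item A state equal to $1$ on all $p_x$ is multiplicative on no atomic masa.
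\end{enumerate}
\end{lemma}

\begin{proof}
(a): If $F\subseteq X$ is finite and $m$ is large, the nodes $x\rs m$ ($x\in F$) are distinct. Take an elementary tensor of unit vectors with $x(m)$ in the factor $x\rs m$ for each $x\in F$.\smallskip

(b): We define $x(m)$ by recursion. Given $x\rs m$, write $p^v$ for the projection $p_{x,m}$ that results from $x(m)=v$. By~\eqref{Vm}, the Gram matrix of three distinct members of $V_m$ has norm at most $3/2$. So the sum of the three corresponding projections $p^v$ has norm at most $3/2$. Hence, for each $\eta\in H_m$, at most two $v$ satisfy $\|p^v\eta\|^2>\|\eta\|^2/2$.

Let $J_m:=\{k:\|q_m\xi_k\|^2>2^{-m-3}\}$. As $\sum_k\|q_m\xi_k\|^2=\dim H_m$, we have
\[2|J_m|\leq2^{m+4}\dim H_m<|V_m|.\]
So we can choose $x(m)$ with $\|p_{x,m}q_m\xi_k\|^2\leq\|q_m\xi_k\|^2/2$ for all $k\in J_m$. Then for every $k$,
\[\la p_x\xi_k,\xi_k\ra\leq\sum_m\Bigl(\tfrac12\|q_m\xi_k\|^2+2^{-m-3}\Bigr)=\tfrac34.\]

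(c) follows from (b) and Fact~\ref{facts}(5).
\end{proof}

\section{P-states and pathways}\label{sec:P}

\subsection{P-states}

By \S\ref{sec:diffuse}, a blockwise centered set does not suffice to exclude diffuse masas. For this we use an analogue of the P-point property.

\begin{definition}
A state $\varphi$ is a \emph{P-state} if the following holds for every partition $\la e_n:n<\omega\ra$ with $\varphi(e_n)=0$ for all $n$. There is a projection $a$ such that $\varphi(a)=1$ and each $e_na$ is compact.
\end{definition}

\begin{lemma}\label{Pstate}
A P-state that is multiplicative on no atomic masa is multiplicative on no masa.
\end{lemma}

\begin{proof}
Assume that such a state $\varphi$ is multiplicative on the masa $\mathcal A$, and let $z$ be the sum of the minimal projections of $\mathcal A$.

Suppose first that $\varphi(z)=1$. Extend $\mathcal Az$ to an atomic masa. For each projection $p$ in that masa we have $pz\in\mathcal A$, so $\varphi(p)=\varphi(pz)\in\{0,1\}$. This contradicts the hypothesis.

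So $\varphi(z)=0$. Identify $\mathcal A(1-z)$ with $L^\infty(2^\omega)$. By multiplicativity there is a $y\in2^\omega$ with $\varphi(1_{[y\rs n]})=1$ for all $n$. Put $e_n:=1_{[y\rs n]}-1_{[y\rs(n+1)]}$. Then $z,e_0,e_1,\dots$ is a partition on whose terms $\varphi$ vanishes. Take a projection $a$ such that $\varphi(a)=1$ and each $e_na$ is compact.

The operators $r_k$ tend to $0$ in the weak operator topology. By compactness, $\|ae_nr_ke_na\|\to0$ as $k\to\infty$. Choose $k_n$ for which this norm is at most $2^{-n-2}$, and let $u:=\sum_ne_nr_{k_n}\in\mathcal A$. Then $|\varphi(u)|=|\varphi(aua)|\leq1/2$. But $\varphi(u)^2=\varphi(u^2)=\varphi(1-z)=1$, a contradiction.
\end{proof}

\subsection{Pathways}

We use a variant of the notion from~\cite{Cohen} with a stronger closure requirement, cf.~\cite{FH}.

\begin{definition}
A non-empty $M\subseteq\omega^\omega$ is \emph{closed} if it contains every function that is arithmetical in finitely many of its members. A function $g$ is \emph{unbounded over $M$} if, for each $h\in M$, $g(n)\geq h(n)$ for infinitely many $n$.

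A \emph{pathway} is an increasing sequence $\la M_\alpha:\alpha<\kappa\ra$ of closed sets, of limit length and with union $\omega^\omega$, such that each $M_{\alpha+1}$ contains a function unbounded over $M_\alpha$.
\end{definition}

\begin{lemma}\label{pathways}
In cases (i) and (ii) of the Main Theorem there is a pathway.
\end{lemma}

\begin{proof}
(i): Enumerate $\omega^\omega$ as $\{f_\alpha:\alpha<\mathfrak c\}$. Let $M_\alpha$ be the least closed set containing $f_\beta$ and $g_\beta$ for all $\beta<\alpha$. As $|M_\alpha|<\mathfrak d$, we can choose $g_\alpha$ unbounded over $M_\alpha$.

(ii): Let $\delta$ be the length of the iteration. For $\omega\cdot\alpha<\delta$, let $M_\alpha$ consist of the members of $\omega^\omega$ in the extension by the first $\omega\cdot\alpha$ steps. Each real appears before stage $\delta$, and each block of $\omega$ steps adds a Cohen real.
\end{proof}

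We code an operator, or a sequence of operators, by rational approximations of its matrix entries in the standard basis of $\bigoplus_mH_m$. We say that it \emph{belongs to $M$} if it has a code in $M$. Sums, products and strong limits have codes that are arithmetical in the codes of their arguments.

Call a set $\mathcal C$ of positive operators \emph{consistent} if
\[Z(\mathcal C\cup\{1-p_x:x\in X\})\neq\emptyset.\]
By Fact~\ref{facts}(4), $\mathcal C$ is consistent iff all its finite subsets are. The empty set is consistent by Lemma~\ref{atomic}(a).

For a partition $\bar e=\la e_i:i<\omega\ra$ and a non-decreasing $g\in\omega^\omega$, let $a(\bar e,g)$ be the projection onto the orthogonal sum $\bigoplus_ie_i[H_{<g(i)}]$. Each $e_ia(\bar e,g)$ has finite rank. The range projection of a positive contraction $b$ is the strong limit of $1-(1-b)^j$, so $a(\bar e,g)$ belongs to every closed set to which $\bar e$ and $g$ belong. If $\xi\in H_{<g(n)}$, then $a(\bar e,g)$ fixes $\sum_{i\geq n}e_i\xi$. Thus
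\begin{equation}\label{aeg}
\la(1-a(\bar e,g))\xi,\xi\ra\leq\sum_{i<n}\la e_i\xi,\xi\ra\quad\text{for all }\xi\in H_{<g(n)}.
\end{equation}

\begin{lemma}\label{step}
Let $M$ be closed, and let $g$ be non-decreasing and unbounded over $M$. Let $\mathcal C$ be a consistent set of operators belonging to $M$. Let $\mathcal E$ be the set of partitions $\la e_i:i<\omega\ra$ that belong to $M$ and have all their terms in $\mathcal C$. Then $\mathcal C\cup\{1-a(\bar e,g):\bar e\in\mathcal E\}$ is consistent.
\end{lemma}

\begin{proof}
Fix a finite sum $c$ of members of $\mathcal C$ and a finite $E\subseteq\mathcal E$. For $n\geq1$ and $\bar x\in X^n$ put
\[b(\bar x):=c+\sum_{\bar e\in E}\sum_{i<n}e_i+\sum_{i<n}(1-p_{x_i}).\]
Let $O_{n,k}$ be the set of all $\bar x\in X^n$ such that some $\xi\in H_{<k}$ with Gaussian rational coordinates satisfies $\la b(\bar x)\xi,\xi\ra<2^{-n}\|\xi\|^2$. These sets increase with $k$, and they are clopen by~\eqref{local}. They cover $X^n$ because $\mathcal C$ is consistent. By compactness there is a least $h(n)$ with $O_{n,h(n)}=X^n$. Put $h(0):=0$.

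By~\eqref{local}, the quantifier over $X^n$ in ``$O_{n,k}=X^n$'' can be replaced by one over the finite set $(T_k)^n$. So $h$ is arithmetical in the codes of $c$ and of the members of $E$. Hence $h\in M$.

Now let $F\subseteq X$ be finite. There are arbitrarily large $n>|F|$ with $g(n)\geq h(n)$. For such an $n$, choose $\bar x\in X^n$ that lists all members of $F$, and a unit vector $\xi\in H_{<g(n)}$ with $\la b(\bar x)\xi,\xi\ra<2^{-n}$. By~\eqref{aeg},
\[\Bigl\la\Bigl(c+\sum_{\bar e\in E}(1-a(\bar e,g))+\sum_{x\in F}(1-p_x)\Bigr)\xi,\xi\Bigr\ra\leq\la b(\bar x)\xi,\xi\ra<2^{-n}.\]
The lemma follows from Fact~\ref{facts}(4).
\end{proof}

Together with Lemma~\ref{pathways}, the next theorem proves cases (i) and (ii).

\begin{theorem}\label{pathwaythm}
If there is a pathway, then some pure state is multiplicative on no masa.
\end{theorem}

\begin{proof}
Let $\la M_\alpha:\alpha<\kappa\ra$ be a pathway. Choose a non-decreasing $g_\alpha\in M_{\alpha+1}$ that is unbounded over $M_\alpha$. We build an increasing sequence $\la\mathcal C_\alpha:\alpha<\kappa\ra$ such that:
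\begin{enumerate}[(1)]
\item $\mathcal C_\alpha$ is maximal among the consistent sets of operators belonging to $M_\alpha$.
\item If the partition $\bar e$ belongs to $M_\alpha$ and has all its terms in $\mathcal C_\alpha$, then $1-a(\bar e,g_\alpha)\in\mathcal C_{\alpha+1}$.
\end{enumerate}
Start from the empty set at stage $0$, from Lemma~\ref{step} at successor stages, and from the union at limit stages. In each case, extend by Zorn's lemma.

The set $\mathcal C:=\bigcup_\alpha\mathcal C_\alpha$ is consistent. Let $\varphi$ be a pure state that vanishes on $\mathcal C$ and equals $1$ on all $p_x$. By Lemmas~\ref{atomic}(c) and~\ref{Pstate}, it suffices to show that $\varphi$ is a P-state.

So let $\bar e$ be a partition with $\varphi(e_n)=0$ for all $n$. It belongs to some $M_\alpha$. The state $\varphi$ witnesses that $\mathcal C_\alpha\cup\{e_n:n<\omega\}$ is consistent, so all $e_n$ are in $\mathcal C_\alpha$ by (1). By (2), $\varphi(a(\bar e,g_\alpha))=1$, as required.
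\end{proof}

\section{Towers of random subspaces}\label{sec:tower}

In this section we use a different decomposition of $H$ into blocks. We build a tower of $\aleph_1$ block diagonal projections that eventually compresses each operator to a scalar on each block, up to a compact error. We first prepare a finite tree of subspaces in every block.

\subsection{The finite trees}

A self-adjoint operator $b$ is \emph{$\varepsilon$-scalar} on a subspace $K$ if there is a real $\lambda$ with $|\la b\xi,\xi\ra-\lambda|\leq\varepsilon$ for all unit vectors $\xi\in K$. Let $p_K$ be the projection onto $K$. Evaluating at a unit vector of $K\cap\ker b$, we see:
\begin{equation}\label{lowrank}
\text{if $b$ is $\varepsilon$-scalar on $K$ and $\operatorname{rank}b<\dim K$, then $\|p_Kbp_K\|\leq2\varepsilon$.}
\end{equation}

\begin{lemma}\label{list}
For each $\varepsilon>0$ there is an integer $R\geq2$ with the following property. For all large $k$ and all $N\leq e^k$ there are $k$-dimensional subspaces $K_i\subseteq\mathbb C^{Rk}$ $(i<N)$ such that each self-adjoint contraction fails to be $\varepsilon$-scalar on $K_i$ for fewer than $k^2$ indices $i$.
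\end{lemma}

\begin{proof}
Let $b$ be a self-adjoint contraction on $\mathbb C^D$ with normalized trace $\tau(b)$, and let $\xi$ be a uniformly distributed unit vector. L\'evy's inequality (see~\cite{MS}) says that
\[\Pr\bigl(|\la b\xi,\xi\ra-\tau(b)|>t\bigr)\leq2e^{-ct^2D}\]
for an absolute constant $c>0$.

The unit sphere of $\mathbb C^k$ has a $1/4$-net of size at most $81^k$. The norm of a self-adjoint operator is at most twice the maximal modulus of its quadratic form on this net. So for $D=Rk$, the probability that $b$ is not $\varepsilon/2$-scalar on a Haar random $k$-dimensional subspace is at most $2\cdot81^ke^{-c\varepsilon^2Rk/16}$. Fix $R$ such that this is at most $e^{-2k}$ for all $k\geq1$.

Choose the $K_i$ independently. For a fixed $b$, the probability of at least $k^2$ such failures is at most $(Ne^{-2k})^{k^2}\leq e^{-k^3}$. The self-adjoint contractions have an $\varepsilon/2$-net of size at most $(1+4/\varepsilon)^{R^2k^2}$, which is less than $e^{k^3}$ for large $k$. So some choice of the $K_i$ has fewer than $k^2$ failures for each member of this net, and this choice is as required.
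\end{proof}

A \emph{test} on a $D$-dimensional Hilbert space is a set of at most $D^2$ self-adjoint contractions on it.

\begin{lemma}\label{tree}
Let $m,n_0\geq1$. There are a finite dimensional Hilbert space $H_m$, integers $N_0,\dots,N_{m-1}\geq2$, and subspaces $K_u\subseteq H_m$ for $u\in\bigcup_{j\leq m}\prod_{i<j}N_i$, such that:
\begin{enumerate}[(a)]
\item $\dim K_u\geq n_0$, and $K_v\subseteq K_u$ whenever $u\subseteq v$.
\item For every test $\mathcal T$ on $H_m$, all but a fraction of at most $2^{-m}$ of the sequences $\sigma\in\Sigma_m:=\prod_{j<m}N_j$ are \emph{good for $\mathcal T$}. This means that for every node $u$ of length less than $m$, each $b\in\mathcal T$ is $4^{-m}$-scalar on $K_{u^\frown\sigma(|u|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{list} for $\varepsilon=4^{-m}$. For $n\geq n_0$ put $D:=R^mn$ and, recursively,
\[N_j:=m2^mD^4\prod_{i<j}N_i.\]
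These are polynomials in $n$. So we can fix $n$ such that all $N_j\leq e^n$ and Lemma~\ref{list} applies to all $k\geq n$. Let $H_m:=K_\emptyset:=\mathbb C^D$. Suppose that $|u|=j<m$ and that $K_u$ has dimension $R^{m-j}n$. Apply Lemma~\ref{list} inside $K_u$ to get the subspaces $K_{u^\frown i}$ ($i<N_j$), of dimension $R^{m-j-1}n$.

Fix a test $\mathcal T$ and $j<m$. Each $b\in\mathcal T$ and each $u$ of length $j$ exclude at most $D^2$ values of $\sigma(j)$. In total, at most $D^4\prod_{i<j}N_i=N_j/(m2^m)$ values are excluded. Summing these fractions over $j$ gives (b).
\end{proof}

Note that a good $\sigma$ works at all nodes simultaneously. So its goodness will not depend on the earlier steps of the transfinite construction.

\subsection{The tower}

Apply Lemma~\ref{tree} for $m=1,2,\dots$ in turn, each time with $n_0$ larger than both $2^m$ and $\sum_{i<m}\dim H_i$. Denote the subspaces obtained for $m$ by $K^m_u$. Identify $H$ with $\bigoplus_{m\geq1}H_m$, let $q_m$ be the projection onto $H_m$, and put $q_{<m}:=\sum_{i<m}q_i$.

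Assume $\nonN=\aleph_1$. Give $\prod_m\Sigma_m$ the product of the uniform measures, and fix a non-null subset $\{\sigma^\alpha:\alpha<\omega_1\}$. By the Borel--Cantelli lemma, for every sequence of tests $\mathcal T_m$ on $H_m$,
\begin{equation}\label{BC}
\text{there is an $\alpha$ such that $\sigma^\alpha_m$ is good for $\mathcal T_m$ for almost all $m$.}
\end{equation}
Here ``almost all'' means all but finitely many.

By recursion on $\alpha<\omega_1$ we choose a node $u^\alpha_m$ in the $m$-th tree, for each $m$. We require that $m-|u^\alpha_m|\to\infty$, and that for each $\beta<\alpha$ we have $u^\beta_m\subseteq u^\alpha_m$ for almost all $m$.
\begin{itemize}
\item Let $u^0_m:=\emptyset$.
\item If $u=u^\alpha_m$ has length less than $m$, let $u^{\alpha+1}_m:=u^\frown\sigma^\alpha_m(|u|)$. Otherwise let $u^{\alpha+1}_m:=u$.
\item For limit $\alpha$, fix $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Choose $m_0<m_1<\cdots$ such that $u^{\alpha_0}_m\subseteq\dots\subseteq u^{\alpha_i}_m$ and $m-|u^{\alpha_i}_m|\geq i$ for all $m\geq m_i$. Let $u^\alpha_m:=u^{\alpha_i}_m$ for $m_i\leq m<m_{i+1}$, and $u^\alpha_m:=\emptyset$ for $m<m_0$.
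\end{itemize}
Let $a^\alpha_m$ be the projection onto $K^m_{u^\alpha_m}$, and $a^\alpha:=\sum_ma^\alpha_m$. Each $a^\alpha_m$ is non-zero, and $\alpha<\beta$ implies $a^\beta_m\leq a^\alpha_m$ for almost all $m$. By~\eqref{BC}, for every sequence of tests $\mathcal T_m$ and all sufficiently large $\beta<\omega_1$,
\begin{equation}\label{scalar}
\text{for almost all $m$, each $b\in\mathcal T_m$ is $4^{-m}$-scalar on $a^\beta_mH$.}
\end{equation}

\begin{lemma}\label{tower}
\begin{enumerate}[(a)]
\item Let $b\in\BH$ be a self-adjoint contraction. For all sufficiently large $\beta$ there is a bounded real sequence $\la\lambda_m\ra_m$ such that $a^\beta ba^\beta-\sum_m\lambda_ma^\beta_m$ is compact.
\item Let $\la\xi_k:k<\omega\ra$ be an orthonormal basis. There are $\beta$ and $m_0$ such that $p:=\sum_{m\geq m_0}a^\beta_m$ satisfies $\la p\xi_k,\xi_k\ra\leq1/2$ for all $k$.
\end{enumerate}
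\end{lemma}

\begin{proof}
(a): Let $\beta$ satisfy~\eqref{scalar} for the tests $\mathcal T_m:=\{q_mbq_m,\ q_mbq_{<m}bq_m\}$, and write $a_m:=a^\beta_m$. The first operator yields a bounded real sequence with $\|a_mba_m-\lambda_ma_m\|\leq4^{-m}$ for almost all $m$. The second one has rank less than $\dim a_mH$. So by~\eqref{lowrank}, $\|q_{<m}ba_m\|^2\leq2\cdot4^{-m}$ for almost all $m$. Now
\[a^\beta ba^\beta-\sum_m\lambda_ma_m=\sum_m\bigl(a_mba_m-\lambda_ma_m+a^\beta q_{<m}ba_m+a_mbq_{<m}a^\beta\bigr),\]
and the right side is a norm convergent series of operators of finite rank.\smallskip

(b): Let $\mathcal T_m$ consist of the projections onto $\mathbb Cq_m\xi_k$ for those $k$ with $\|q_m\xi_k\|^2>2^{-m}$. There are at most $2^m\dim H_m\leq(\dim H_m)^2$ such $k$, so this is a test. Take $\beta$ and $m_0\geq2$ such that the condition in~\eqref{scalar} holds for all $m\geq m_0$.

Let $m\geq m_0$. For the indices $k$ just mentioned, \eqref{lowrank} gives $\|a^\beta_m\xi_k\|^2\leq2\cdot4^{-m}\leq2^{-m}$. For the other $k$ the bound $2^{-m}$ is trivial. Now sum over $m\geq m_0$.
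\end{proof}

We can now prove case (iii).

\begin{theorem}\label{nonN}
If $\nonN=\aleph_1$ and there is a P-point, then some pure state is multiplicative on no masa.
\end{theorem}

\begin{proof}
Let $U$ be a free ultrafilter on the positive integers. Any finitely many of the operators $1-a^\alpha$ ($\alpha<\omega_1$) and $1-q_A$ ($A\in U$) annihilate a common unit vector. So there is a pure state $\varphi_U$ that vanishes on all of them. As $U$ is free, $\varphi_U$ vanishes on the compact operators. By Fact~\ref{facts}(1), in the situation of Lemma~\ref{tower}(a) we have
\begin{equation}\label{value}
\varphi_U(b)=\lim_{m\to U}\lambda_m.
\end{equation}
Each projection $p$ as in Lemma~\ref{tower}(b) satisfies $\varphi_U(p)=1$. So by Fact~\ref{facts}(5), $\varphi_U$ is multiplicative on no atomic masa.

Now let $U$ be a P-point. By Lemma~\ref{Pstate} it suffices to show that $\varphi_U$ is a P-state. Let $\la e_n:n<\omega\ra$ be a partition with $\varphi_U(e_n)=0$ for all $n$. Choose a single $\beta<\omega_1$ that satisfies Lemma~\ref{tower}(a) for every $e_n$, with sequences $\la\lambda^n_m\ra_m$. By~\eqref{value}, $\lim_{m\to U}\lambda^n_m=0$ for all $n$. Since $U$ is a P-point, there is an $A\in U$ along which all these sequences converge to $0$.

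Put $a:=q_Aa^\beta$. This is a projection with $\varphi_U(a)=1$. Each $ae_na$ differs by a compact operator from $\sum_{m\in A}\lambda^n_ma^\beta_m$, which is compact. So $(e_na)^*(e_na)$ is compact, and hence so is $e_na$.
\end{proof}

This completes the proof of the Main Theorem. In the following, each model is the usual extension of $L$ with $\mathfrak c=\aleph_2$.

\begin{corollary}\label{models}
The statement~\eqref{KS} fails in the Cohen, random, Sacks, Hechler, Laver, Mathias and Miller models.
\end{corollary}

\begin{proof}
The random and Sacks models satisfy $\nonN=\aleph_1$, and the other five satisfy $\mathfrak d=\mathfrak c$, see~\cite[\S11]{Blass}. In the Sacks model, the selective ultrafilters of the ground model generate P-points~\cite{BL}. Dow~\cite{Dow} proved that there is a P-point after adding $\aleph_2$ random reals to a model of CH and $\square_{\omega_1}$.
\end{proof}

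\section{Discussions}\label{sec:disc}

The main open problem is still:

\begin{question}
Is~\eqref{KS} consistent with $\mathrm{ZFC}$?
\end{question}

By Theorem~\ref{pathwaythm}, a model of~\eqref{KS} has no pathway. So it satisfies $\mathfrak d<\mathfrak c$, and it cannot come from an iteration as in case (ii). In the other direction, suppose that a counterexample to~\eqref{KS} is multiplicative on the centre of a product of matrix algebras, as the states $\varphi_U$ are. Then it yields a free $\mathcal Z$-ultrafilter, by Corollary~\ref{necessary}. So a ZFC construction of this type would have to produce such an ultrafilter as well.

\begin{question}
Does the existence of a P-point suffice to refute~\eqref{KS}?
\end{question}

If $\mathfrak c=\aleph_2$, our results leave only the case $\mathfrak d=\aleph_1<\nonN$.

\begin{question}
Does~\eqref{KS} hold in the Silver model?
\end{question}

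This model has no P-points~\cite{CG}. It satisfies $\nonN=\aleph_1$, so the states $\varphi_U$ exist there. We do not know whether each of them is multiplicative on a masa.

\begin{thebibliography}{MSS15}

\bibitem[AW08]{AW} C.~Akemann and N.~Weaver, \emph{$\mathcal B(H)$ has a pure state that is not multiplicative on any masa}, Proc. Natl. Acad. Sci. USA \textbf{105} (2008); arXiv:math/0606168.

\bibitem[Bau95]{Baum} J.~E. Baumgartner, \emph{Ultrafilters on $\omega$}, J. Symbolic Logic \textbf{60} (1995).

\bibitem[BL79]{BL} J.~E. Baumgartner and R.~Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic \textbf{17} (1979).

\bibitem[Bla10]{Blass} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010.

\bibitem[CWW85]{CWW} S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985).

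\bibitem[CG19]{CG} D.~Chodounsk\'y and O.~Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. \textbf{232} (2019).

\bibitem[Coh79]{Cohen} P.~E. Cohen, \emph{P-points in random universes}, Proc. Amer. Math. Soc. \textbf{74} (1979).

\bibitem[Dow20]{Dow} A.~Dow, \emph{P-filters and Cohen, random, and Laver forcing}, Topology Appl. \textbf{281} (2020).

\bibitem[Far19]{Farah} I.~Farah, \emph{Combinatorial set theory of C$^*$-algebras}, Springer, 2019.

\bibitem[FH17]{FH} D.~Fern\'andez-Bret\'on and M.~Hru\v s\'ak, \emph{Corrigendum to ``Gruff ultrafilters''}, Topology Appl. \textbf{231} (2017).

\bibitem[KS59]{KS} R.~V. Kadison and I.~M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959).

\bibitem[Ket76]{Ket} J.~Ketonen, \emph{On the existence of P-points in the Stone--\v Cech compactification of integers}, Fund. Math. \textbf{92} (1976).

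\bibitem[Kos20]{Kos} P.~Koszmider, \emph{A non-diagonalizable pure state}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020); arXiv:2002.05230.

\bibitem[MSS15]{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015).

\bibitem[MS86]{MS} V.~D. Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math., vol. 1200, Springer, 1986.

\end{thebibliography}

\end{document}
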